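\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\cube}{\{0,1\}^n}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}
\newcommand{\cmt}{\smallskip\noindent--\,\ }

\title{A two-point proof of the hypercontractive inequality for the second norm of highly concentrated functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_\e$ be the noise operator on $\cube$ and let $q>1$. Levhari and Samorodnitsky found the best exponent $\kappa$ in the inequality $\|T_\e f\|_2\le\|f\|_\kappa$, given the exponential rate of the ratio $\|f\|_q/\|f\|_1$. We give a short and self-contained proof of their theorem, including its tightness. We compute the $\ell_r\to\ell_2$ norm of $T_\e$ for a suitable $r<\kappa$, which is a problem in one real variable, and pass from $r$ to $\kappa$ by the monotonicity of R\'enyi entropies.
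\end{abstract}

\section{Introduction}

This paper is about the effect of noise on the $\ell_2$ norm of a function whose mass is concentrated on a small part of the boolean cube.

For $0\le\e\le\frac12$ and $f:\cube\to\mathbb R$, let
\[
(T_\e f)(a)=\sum_{b\in\cube}\e^{|a-b|}(1-\e)^{n-|a-b|}f(b),
\]
where $|a-b|$ is the Hamming distance. Expectations, inner products and the norms $\|f\|_s=(\E|f|^s)^{1/s}$ refer to the uniform measure. Throughout, we write
\[
\delta=2\e(1-\e),\qquad \rho=1-2\delta=(1-2\e)^2,\qquad q_0=1+\rho .
\]
The operator $T_\e$ is self-adjoint and $T_\e^2=T_\delta$. The classical hypercontractive inequality \cite{Bonami,Gross,Beckner} says that $\|T_\e f\|_2\le\|f\|_{q_0}$. The exponent $q_0$ is optimal for general $f$, but it can be lowered for concentrated $f$.

\head{R\'enyi entropies.} If $\|f\|_1=1$ and $s>1$, the concentration of $f$ is measured by its R\'enyi entropy $\Ent_s(f)=\frac{s}{s-1}\log_2\|f\|_s\in[0,n]$. This is nondecreasing in $s$, since $2^{\Ent_s(f)}$ is the power mean of order $s-1$ of $|f|$ under the probability distribution $|f|/2^n$.

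\head{Our results.} We give a new proof of the main theorem of Levhari and Samorodnitsky \cite{LS}. It rests on the exact norm of $T_\e$ at exponents below $q_0$, where this norm is larger than $1$. The explicit functions $\theta=\theta_\e$ and $\kappa_{2,q}$ in the two statements are defined after them.

\begin{proposition}\label{pro:norm}
Let $0<\e<\frac12$, $0<t<1$ and $r=1/\theta'(t)$. Every nonnegative function $f$ on $\cube$ satisfies
\[
\|T_\e f\|_2\le 2^{(t/r-\theta(t))n}\,\|f\|_r .
\]
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.2]{LS}}]\label{thm:main}
Let $q>1$ and $0\le\e\le\frac12$. Every nonzero function $f$ on $\cube$ satisfies
\begin{equation}\label{eq:main}
\|T_\e f\|_2\le\|f\|_\kappa,\qquad\text{where}\quad
\kappa=\kappa_{2,q}\Big(\tfrac1n\Ent_q\big(f/\|f\|_1\big),\,\e\Big).
\end{equation}
The function $\kappa_{2,q}(x,\e)$ is nonincreasing in $x\in[0,1]$, and $\kappa_{2,q}(0,\e)=q_0$.

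The exponent is best possible: if $0<x<1$, $0<\e<\frac12$ and $p<\kappa_{2,q}(x,\e)$, then for every large $n$ there is a function $f\ge0$ on $\cube$ with $\|f\|_1=1$, $\Ent_q(f)\ge xn$ and $\|T_\e f\|_2>\|f\|_p$.
\end{theorem}

\noindent Two comments are in order.

\cmt The proof uses one-variable calculus, the Cauchy--Schwarz inequality, monotonicity of norms and, for tightness, Stirling's formula. It assumes no hypercontractive, log-Sobolev or isoperimetric inequality.

\cmt The main outside input of \cite{LS} is the following bound of Kirshner and Samorodnitsky \cite{KS}: if $f$ is supported on at most $2^{(1-t)n}$ points, then $\|T_\e f\|_2\le2^{(t/2-\theta(t))n}\|f\|_2$. We do not need this bound. It follows from Proposition~\ref{pro:norm}, since $r<2$ and H\"older's inequality gives $\|f\|_r\le2^{(t/2-t/r)n}\|f\|_2$ for such $f$.

\head{Full statements of Proposition~\ref{pro:norm} and Theorem~\ref{thm:main}}

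\smallskip\noindent
Let $H$ be the binary entropy function, in bits. Given $t\in[0,1]$, define $\sigma\in[0,\frac12]$ and $z\in[0,\sigma(1-\sigma)]$ by
\begin{equation}\label{eq:sigma-z}
H(\sigma)=1-t,\qquad (1-2\delta)z^2+\delta^2z=\delta^2\sigma(1-\sigma),
\end{equation}
and define the continuous function $\theta$ on $[0,1]$ by
\begin{equation}\label{eq:theta}
t-2\theta(t)=\sigma H\big(\tfrac z\sigma\big)+(1-\sigma)H\big(\tfrac z{1-\sigma}\big)+2z\log_2\delta+(1-2z)\log_2(1-\delta).
\end{equation}
A term with coefficient zero is read as zero. Put
\[
k(t)=\frac t{\theta(t)}\ \ (t>0),\qquad k(0)=q_0,\qquad G(t)=t+\frac{1-t}{k(t)} .
\]

\begin{definition}\label{dfn:kappa}
For $0\le x\le1$ let $y=x+\frac{1-x}q$. Let $t_0\in[0,1]$ solve $G(t_0)=y$ if $y>1/q_0$, and let $t_0=0$ otherwise. If $x=0$ or $y\le1/q_0$, set $\kappa_{2,q}(x,\e)=q_0$. In all other cases set
\[
\kappa_{2,q}(x,\e)=\begin{cases}k(x)&\text{if }k(x)\ge q,\\ k(t_0)&\text{if }k(x)<q.\end{cases}
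\]
\end{definition}

This is the definition in \cite{LS} after a change of variable: in the notation used there, $\theta(t)=-\phi_\e(1-t)$ and $t_0=1-\alpha_0$. We check in Section~\ref{sec:thm} that $t_0$ exists and is unique.

\head{Related work}

\smallskip\noindent
Polyanskiy and Samorodnitsky \cite{PS} improved hypercontractivity for concentrated functions by integrating a nonlinear log-Sobolev inequality. Their argument also exploits the concentration through H\"older's inequality.

The proof of Theorem~\ref{thm:main} in \cite{LS} splits $f$ into level sets, applies the bound of \cite{KS} to each, and removes the resulting errors by taking tensor powers. It then solves a family of optimization problems in two variables by classifying their maximum points. The bound of \cite{KS} comes in turn from a moment inequality for polynomials, proved with Hanner's inequality and estimates on Krawchouk polynomials. None of these steps is needed here. The convexity of $\theta$, which \cite{LS} also takes from \cite{KS}, is a by-product of our two-point computation. The ingredients of our extremal example, a sphere and a point, are those found in \cite{LS}; we combine them so that one example covers all cases.

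Yu, Anantharam and Chen \cite{YAC} obtained sharp inequalities of this kind by information-theoretic methods, and Yu \cite{Yu1} extended them to general spaces and exponents. As explained in \cite{LS}, the result of \cite{YAC} gives (\ref{eq:main}) when $q=\kappa$, which is essentially our intermediate inequality (\ref{eq:key}). It is also remarked in \cite{YAC} that such inequalities can be derived from the entropy form of the Brascamp--Lieb inequalities, so the principle of using inequalities with a constant other than $1$ is known. Closest to our two-point lemma is Yu's paper \cite{Yu2}, which makes these exponents explicit on the cube. It proves a convexity theorem in two variables by studying the stationary couplings of a Lagrangian, following an idea of Nair and Wang \cite{NW}. The distribution $Q$ in Section~\ref{sec:remaining} is the symmetric case of these couplings. Those results are more general than ours. What we add is a direct argument for the $\ell_2$ norm, with no optimization over couplings and no convex envelopes. A related unpublished manuscript of Polyanskiy, which we have not seen, is mentioned in \cite{KS,Yu2}.

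The induction in Section~\ref{sec:pro} is the standard tensorization of two-point inequalities \cite{Bonami,Beckner,OD}. The concavity of $\artanh(\rho\tanh u)$, which drives Section~\ref{sec:remaining}, is familiar from the Ising model on trees.

\medskip\noindent
Section~\ref{sec:pro} reduces Proposition~\ref{pro:norm} to a lemma on the two-point space, Section~\ref{sec:thm} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:remaining} proves the lemma.

\section{Proof of Proposition~\ref{pro:norm}}\label{sec:pro}

The following lemma, proved in Section~\ref{sec:remaining}, contains the case $n=1$ and the properties of $\theta$ that we need.

\begin{lemma}\label{lem:two-point}
Let $0<\e<\frac12$.
\begin{enumerate}
\item We have $\theta(0)=0$. On $(0,1)$ the derivative $\theta'$ is strictly increasing and less than $1$, and $\theta'(t)\to1/q_0$ as $t\to0$.
\item If $0<t<1$ and $r=1/\theta'(t)$, then $\|T_\e g\|_2\le2^{t/r-\theta(t)}\|g\|_r$ for every $g:\{0,1\}\to[0,\infty)$.
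\end{enumerate}
\end{lemma}

For $a,b\in\{0,1\}$ let $P(a,b)=\frac{1-\delta}2$ if $a=b$, and $P(a,b)=\frac\delta2$ otherwise. For a function $g$ on $\{0,1\}$,
\begin{equation}\label{eq:form}
\|T_\e g\|_2^2=\langle T_\delta g,g\rangle=\sum_{a,b}P(a,b)g(a)g(b).
\end{equation}

Let $C=2^{t/r-\theta(t)}$. We use induction on $n$. Let $f_0,f_1$ be the restrictions of $f$ obtained by fixing the last coordinate, and let $g(a)=\|f_a\|_r$, so that $\|g\|_r=\|f\|_r$. Apply (\ref{eq:form}) in the last coordinate, then Cauchy--Schwarz together with the induction hypothesis, and then the lemma:
\begin{align*}
\|T_\e f\|_2^2&=\sum_{a,b}P(a,b)\langle T_\e f_a,T_\e f_b\rangle
\le C^{2(n-1)}\sum_{a,b}P(a,b)g(a)g(b)\\
&=C^{2(n-1)}\|T_\e g\|_2^2\le C^{2n}\|f\|_r^2 .
\end{align*}
This proves the proposition.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

If $\e=0$, then $\theta(t)=t/2$ and $\kappa_{2,q}\equiv2$. If $\e=\frac12$, then $q_0=1$ and $\kappa_{2,q}\equiv1$. The theorem is trivial in both cases, so let $0<\e<\frac12$. We first put the exponent in a convenient form, then prove (\ref{eq:main}), and then show that it is tight.

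\head{The exponent.} By the first part of Lemma~\ref{lem:two-point}, $\theta$ is strictly convex, with $\theta(0)=0$ and slopes between $1/q_0$ and $1$. Hence $k$ is continuous, strictly decreasing and greater than $1$ on $[0,1]$, and
\begin{equation}\label{eq:r-k}
1<1/\theta'(t)<k(t)\qquad\text{for }0<t<1 .
\end{equation}
It follows that $G(t)=1-(1-t)\big(1-1/k(t)\big)$ increases continuously and strictly from $1/q_0$ to $1$. So $t_0$ is well defined, and $G(t_0)=\max\{y,1/q_0\}$. Moreover,
\begin{equation}\label{eq:tau}
\kappa_{2,q}(x,\e)=k(\tau),\qquad\text{where}\quad\tau=\min\{x,t_0\}.
\end{equation}
Indeed, if $x=0$ or $y\le1/q_0$ then $\tau=0$, and if $x=1$ then $t_0=1$. In all other cases
\[
k(x)\ge q\iff G(x)\le y\iff x\le t_0 .
\]
Since $t_0$ is nondecreasing in $x$, (\ref{eq:tau}) shows that $\kappa_{2,q}(x,\e)$ is nonincreasing in $x$. It starts at $q_0$, and it decreases strictly once $y\ge1/q_0$.

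\head{The inequality.} Since $|T_\e f|\le T_\e|f|$, we may assume that $f\ge0$ and $\|f\|_1=1$. Write $\eta(s)=\frac1n\Ent_s(f)$, so that $\frac1n\log_2\|f\|_s=(1-\frac1s)\eta(s)$.

Let $0<t<1$, $r=1/\theta'(t)$ and $p=k(t)$. Then $\theta(t)=t/p$, and $1<r<p$ by (\ref{eq:r-k}). Proposition~\ref{pro:norm} and the inequality $\eta(r)\le\eta(p)$ give
\begin{align*}
\frac1n\log_2\frac{\|T_\e f\|_2}{\|f\|_p}
&\le\frac tr-\frac tp+\Big(1-\frac1r\Big)\eta(p)-\Big(1-\frac1p\Big)\eta(p)\\
&=\Big(\frac1r-\frac1p\Big)\big(t-\eta(p)\big).
\end{align*}
Therefore
\begin{equation}\label{eq:key}
\frac1n\log_2\frac{\|T_\e f\|_2}{\|f\|_{k(t)}}\le\max\big\{0,\ t-\eta(k(t))\big\},
\end{equation}
and by continuity this holds for $t=0$ and $t=1$ as well.

Now let $x=\eta(q)$ and take $t=\tau$, so that $k(t)=\kappa$. It remains to check that $\eta(\kappa)\ge\tau$, and we may assume $\tau>0$. If $\kappa\ge q$, then $\eta(\kappa)\ge\eta(q)=x\ge\tau$. If $\kappa<q$, we use the fact that
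\[
\eta(s)+\frac{1-\eta(s)}s=\frac1n\log_2\Big(\sum_{a\in\cube}f(a)^s\Big)^{1/s}
\]
is nonincreasing in $s$. Its value at $s=q$ is $y$, and $t_0\ge\tau>0$, so
\[
\eta(\kappa)+\frac{1-\eta(\kappa)}\kappa\ \ge\ y\ =\ G(t_0)\ \ge\ G(\tau)\ =\ \tau+\frac{1-\tau}\kappa .
\]
Since $\kappa>1$, this gives $\eta(\kappa)\ge\tau$, and (\ref{eq:main}) follows.

\head{Tightness.} Let $0<x<1$ and $p<k(\tau)$. Increasing $p$ if necessary, assume $p\ge1$. Choose $t\in(\tau,1)$ with $k(t)>p$. Since $t>\min\{x,t_0\}$,
\begin{equation}\label{eq:or}
t>x\qquad\text{or}\qquad G(t)>y .
\end{equation}
Take $\sigma$ and $z$ from (\ref{eq:sigma-z}), and let $m=\lfloor\sigma n\rfloor$ and $j=\lfloor zn\rfloor$. Let $S\subseteq\cube$ be the set of points of Hamming weight $m$, and put
\[
f=h_1+h_2,\qquad h_1=1_S/\E1_S,\qquad h_2=2^{G(t)n}\,1_{\{0\}} .
\]
By Stirling's formula $\E1_S=2^{-tn+o(n)}$. Hence, for $s\ge1$,
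\begin{equation}\label{eq:rates}
\frac1n\log_2\|h_1\|_s\to\Big(1-\frac1s\Big)t,\qquad \frac1n\log_2\|h_2\|_s=G(t)-\frac1s .
\end{equation}
Each point of $S$ is at distance $2j$ from $\binom mj\binom{n-m}j$ points of $S$. So, by Stirling's formula and (\ref{eq:theta}),
\[
\|T_\e f\|_2^2\ge\langle T_\delta h_1,h_1\rangle\ge\frac{\binom mj\binom{n-m}j\delta^{2j}(1-\delta)^{n-2j}}{\E1_S}=2^{2(t-\theta(t))n+o(n)} .
\]
Both rates in (\ref{eq:rates}) increase strictly with $s$, and both equal $t-\theta(t)$ at $s=k(t)>p$. Thus $\|f\|_p\le\|h_1\|_p+\|h_2\|_p<\|T_\e f\|_2$ for large $n$.

At $s=q$, by (\ref{eq:or}), one of the two rates exceeds $(1-\frac1q)x=y-\frac1q$. Also $\|f\|_1\le2$, because $G(t)\le1$. Hence $\Ent_q(f/\|f\|_1)>xn$ for large $n$, and $f/\|f\|_1$ is the required function.\qed

\section{Remaining proofs}\label{sec:remaining}

\subsubsection*{Proof of Lemma~\ref{lem:two-point}}

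For $u\ge0$ let $g_u(0)=e^u$ and $g_u(1)=e^{-u}$. Define
\begin{align*}
L(u)&=\ln\|T_\e g_u\|_2=\tfrac12\ln\big(\cosh^2u+\rho\sinh^2u\big),\\
w(u)&=u+\artanh(\rho\tanh u).
\end{align*}
Differentiating, and using the addition formula for $\tanh$, we get
\[
L'(u)=\frac{\tanh u+\rho\tanh u}{1+\rho\tanh^2u}=\tanh w(u),\qquad
w'(u)=1+\frac{\rho}{1+(1-\rho^2)\sinh^2u}.
\]
So $w$ is strictly concave, and $w(0)=0$. Consequently $w(u)/u$ is strictly decreasing. It is greater than $1$, and it tends to $w'(0)=q_0$ as $u\to0$.

Next we express $\theta$ in terms of $u$, writing $w=w(u)$. By (\ref{eq:form}),
\[
Q(a,b)=P(a,b)\,g_u(a)g_u(b)\,e^{-2L(u)}
\]
is a symmetric probability distribution on $\{0,1\}^2$. Name its entries
\[
Q(0,0)=1-\sigma-z,\qquad Q(0,1)=Q(1,0)=z,\qquad Q(1,1)=\sigma-z,
\]
and put $t=1-H(\sigma)$. Differentiating $\sum_{a,b} Q(a,b)=1$ with respect to $u$ gives $Q(0,0)-Q(1,1)=L'(u)$. In other words $1-2\sigma=\tanh w$, or
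\[
(1-\sigma,\ \sigma)=\frac{(e^w,\ e^{-w})}{2\cosh w}.
\]
Thus $\sigma\le\frac12$, and $t$ increases through $[0,1)$ as $u$ increases through $[0,\infty)$. The identity $\delta^2Q(0,0)Q(1,1)=(1-\delta)^2Q(0,1)^2$ is the quadratic equation in (\ref{eq:sigma-z}), so $\sigma$ and $z$ are the numbers attached to $t$ there. The Shannon entropy of $Q$ is $H(\sigma)+\sigma H(\frac z\sigma)+(1-\sigma)H(\frac z{1-\sigma})$, and therefore (\ref{eq:theta}) says that
\[
2\theta(t)=\sum_{a,b}Q(a,b)\log_2\frac{Q(a,b)}{P(a,b)} .
\]
Substituting the formula for $\sigma$ into $t=1-H(\sigma)$, and the definition of $Q$ into the last logarithm, we obtain
\begin{equation}\label{eq:param}
t\ln2=w\tanh w-\ln\cosh w,\qquad \theta(t)\ln2=u\tanh w-L(u).
\end{equation}

At $u=0$ this gives $\theta(0)=0$. Since $L'=\tanh w$, the derivatives in $u$ of the two right-hand sides are $w\,(\tanh w)'$ and $u\,(\tanh w)'$, where $(\tanh w)'>0$. Hence
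\[
\theta'(t)=u/w(u)\qquad\text{for }u>0,
\]
and the first claim follows from the properties of $w(u)/u$.

For the second claim, fix $t$ and the corresponding $u>0$, so that $r=w(u)/u$. By homogeneity, symmetry and continuity, it suffices to consider $g=g_v$ with $v\ge0$. The function
\[
v\ \mapsto\ \ln\frac{\|T_\e g_v\|_2}{\|g_v\|_r}=L(v)-\frac1r\ln\cosh(rv)
\]
has derivative $\tanh w(v)-\tanh(rv)$. As $w(v)/v$ is strictly decreasing, this derivative is positive for $0<v<u$ and negative for $v>u$. So the maximum is attained at $v=u$. By (\ref{eq:param}) and $w=ru$, it equals $\big(t/r-\theta(t)\big)\ln2$.\qed

\end{document}
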